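\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rodd}{r_{\underline{\epsilon},\underline{\delta},n}}

\title[Representations of the DAHA of rank $1$]{A short proof of the
classification of finite dimensional representations of the DAHA of rank $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short self-contained proof of the Oblomkov--Stoica classification of
the finite dimensional irreducible representations of the double affine Hecke
algebra of type $C^\vee C_1$, for $q$ not a root of unity.
\end{abstract}
\maketitle

\section{Introduction}

Cherednik's double affine Hecke algebras (DAHA) are best known for their role
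in the theory of Macdonald polynomials \cite{C}. The DAHA of type $C^\vee C_1$,
due to Sahi \cite{Sa}, plays the same role for the Askey--Wilson polynomials
\cite{NS}. It depends on $q$ and on four further parameters.

This paper concerns its finite dimensional irreducible representations when $q$
is not a root of unity. For the specialization of type $A_1$ they are described
in \cite{CO,C}. Oblomkov and Stoica \cite{OS} treated arbitrary parameters. They
indexed the representations by real roots of $D_4^{(1)}$ and realized them as
quotients of polynomial representations. Their proof establishes rigidity and
then applies a theorem of Crawley-Boevey on the Deligne--Simpson problem
\cite{CB}, a problem that has since been solved in general \cite{CBH,Sh}. The
most elementary earlier proof that we know is Huang's \cite{H}. It defines the
modules by explicit formulas in a basis, derives a universal property from a PBW
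basis, and then works through the even and the odd dimensional cases separately.

We prove the whole theorem of \cite{OS} (Theorem~\ref{main} below) from one
observation, Lemma~\ref{factor}. An ideal in a polynomial representation is
stable under $T_i$ exactly when its generator is a symmetric Laurent polynomial
times a divisor of a fixed Laurent polynomial with two zeros. Comparing the
factorizations for $i=0$ and $i=1$ gives the equations on the parameters, the
irreducibility criterion and the dimension vectors. We need no results on the
Deligne--Simpson problem, no rigidity and no PBW theorem, and the only matrices
that occur have size $2\times2$. The statement in the arXiv version of \cite{OS}
has several misprints. We prove it in corrected form and list the changes after
its proof.

Some ingredients are borrowed. Lemma~\ref{poly} is the standard polynomial
representation \cite{Sa,NS} written in a convenient basis. Lemma~\ref{eigen} is
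in \cite[\S4]{H}, and the idea behind it, moving through the spectrum by two
reflections, is that of Cherednik's intertwiners. The polynomials $E_{\pm n}$,
and the dimension count used for uniqueness, come from \cite{OS}. All of these
are proved here.

\section{The DAHA of rank 1}

The ground field is $\CC$. Fix $q^{1/2}\in\CC^*$; half-integer powers of $q$ are
understood as powers of this number. For $t\in\CC^*$ put $\hat t=t-t^{-1}$. The
relation $A-A^{-1}=\hat t$ is equivalent to $(A-t)(A+t^{-1})=0$, and its roots
are $\epsilon t^\epsilon$, $\epsilon=\pm1$.

\begin{defi}
For $\underline t=(k_0,k_1,u_0,u_1)\in(\CC^*)^4$, let $H=H(\underline t;q)$ be
the algebra with invertible generators $T_i,T_i^\vee$ $(i=0,1)$ and relations
$$T_i-T_i^{-1}=\hat k_i,\qquad T_i^\vee-(T_i^\vee)^{-1}=\hat u_i,\qquad
T_1^\vee T_1T_0T_0^\vee=q^{-1/2}.$$
\end{defi}

Given signs $\epsilon_i,\delta_i=\pm1$, we always write
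$$\kappa_i=\epsilon_ik_i^{\epsilon_i},\qquad \nu_i=\delta_iu_i^{\delta_i}.$$
Set
$$X_0=T_0T_0^\vee,\qquad X_1=T_1^\vee T_1,\qquad z=q^{1/2}X_0=X_1^{-1},\qquad
U_i=X_iT_i^{-1}.$$
Then $U_0=T_0T_0^\vee T_0^{-1}$ and $U_1=T_1^\vee$. So $U_i$ is conjugate to
$T_i^\vee$, and $H$ is presented by the generators $T_i,U_i$ and the relations
\begin{equation}\label{pres}
T_i-T_i^{-1}=\hat k_i,\qquad U_i-U_i^{-1}=\hat u_i,\qquad
(U_1T_1)(U_0T_0)=q^{-1/2}.
\end{equation}
Likewise $X_i(T_i^\vee)^{-1}$ is conjugate to $T_i$. The elements $T_i^\vee$ and
$X_i(T_i^\vee)^{-1}$ give a presentation of the same form, with $k_i$ and $u_i$
exchanged and with the same $X_0,X_1$. We refer to this as \emph{the symmetry}.

\subsection{Polynomial representations}

Let $\PP^{\epsilon_0,\epsilon_1}$ be the quotient of $H$ by the left ideal
generated by $T_0-\kappa_0$ and $T_1-\kappa_1$. This is the module induced from
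the character $T_i\mapsto\kappa_i$. Define $\bar\PP^{\delta_0,\delta_1}$ in the
same way from $T_0^\vee-\nu_0$ and $T_1^\vee-\nu_1$. The symmetry exchanges the
two families, so it suffices to study $\PP=\PP^{\epsilon_0,\epsilon_1}$.

Put $R=\CC[z^{\pm1}]$, $\sigma_i=X_i+X_i^{-1}$ and $S_i=\CC[\sigma_i]$. Then
$R=S_i\oplus S_iX_i$. Put also
$$W_i=-\kappa_i^{-1}X_i^{-1}(X_i-\kappa_iu_i)(X_i+\kappa_iu_i^{-1}).$$
The two zeros of $W_i$ are $X_i=\kappa_i\nu_i$, for $\delta_i=\pm1$.

\begin{lem}\label{poly}
The map $f\mapsto f\cdot1$ identifies $R$ with $\PP$. The operators $T_i$ and
$U_i$ are $S_i$-linear, and for $g,h\in S_i$ and either value of $\nu_i$ we have
\begin{equation}\label{action}
(T_i-\kappa_i)(g+hX_i)=hW_i,\qquad (U_i-\nu_i)R=S_i\,(X_i-\kappa_i\nu_i).
\end{equation}
\end{lem}

\begin{proof}
We drop the index $i$. In $H$ we have $\sigma=UT+(T-\hat k)(U-\hat u)$, so
$[T,\sigma]=[T^2,U]-\hat k[T,U]=0$. Hence $\sigma$ commutes with $T$ and with
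$U=XT^{-1}$. Let $v$ be the class of $1$ in $\PP$. From $Tv=\kappa v$ we get
$$Uv=\kappa^{-1}Xv,\qquad UXv=\kappa U^2v=\kappa v+\hat uXv,$$
$$TXv=T(\sigma-X^{-1})v=\kappa\sigma v-U^{-1}v
=(\kappa\sigma+\hat u)v-\kappa^{-1}Xv.$$
Thus $Rv$ is a submodule, so $Rv=\PP$, and the action on $v,Xv$ is given by
$$T=\begin{pmatrix}\kappa&\kappa\sigma+\hat u\\0&-\kappa^{-1}\end{pmatrix},\qquad
U=\begin{pmatrix}0&\kappa\\\kappa^{-1}&\hat u\end{pmatrix}.$$
Conversely, let these matrices act on $R=S\oplus SX$. They have determinant $-1$
and traces $\hat k$ and $\hat u$. Their product
$UT=\left(\begin{smallmatrix}0&-1\\1&\sigma\end{smallmatrix}\right)$ is
multiplication by $X$. So \eqref{pres} holds, and there is a homomorphism
$\PP\to R$ with $v\mapsto1$. It is inverse to $f\mapsto fv$.

Finally, the matrices give $(T-\kappa)X=W$, and they show that $U-\nu$ sends $1$
and $X$ to $\kappa^{-1}(X-\kappa\nu)$ and $-\nu^{-1}(X-\kappa\nu)$.
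\end{proof}

Since $z^{\pm1},T_0,T_1$ generate $H$, the submodules of $\PP$ are the ideals of
$R$ that are stable under $T_0$ and $T_1$.

\section{Classification of the irreducible representations}

From now on $q$ is not a root of unity.

\subsection{Roots of $D_4^{(1)}$}

Let $c,e_0,e_1,f_0,f_1$ be the simple roots, with $c$ at the central node, and
let $\Delta=2c+e_0+e_1+f_0+f_1$. We write elements of the root lattice as
$(a_0,a_1,\dots,a_4)$ in this basis. The real roots are the elements on which
the Tits form $\sum_{j=1}^4(a_j-a_0/2)^2$ equals $1$ \cite{K}. A root is
\emph{strict} if $0\le a_j\le a_0$ for all $j$. The strict real roots are
therefore
$$\rodd=c+n\Delta+\sum_{i=0}^1\Big(\frac{1-\epsilon_i}2e_i
+\frac{1-\delta_i}2f_i\Big)\qquad(n\ge0),$$
$$r_{i,\epsilon,n}=n\Delta+\epsilon e_i,\qquad
r^\vee_{i,\delta,n}=n\Delta+\delta f_i\qquad(n\ge1),$$
where $i=0,1$ and all the signs are arbitrary. The \emph{dimension vector} of a
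finite dimensional representation $V$ is
$$\big(\dim V,\ \rk(T_0-k_0),\ \rk(T_1-k_1),\ \rk(T_0^\vee-u_0),\
\rk(T_1^\vee-u_1)\big).$$

\subsection{The sets $\Sigma_\alpha$}

To a strict real root $\alpha$ we attach the set $\Sigma_\alpha$ of parameters
$\underline t$ that satisfy the following conditions.
\begin{itemize}
\item For $\alpha=\rodd$: $\ \kappa_0\kappa_1\nu_0\nu_1=q^{-n-1/2}$, and for
$i=0,1$
$$\kappa_i^2\ne-q^{-m}\quad\big(\tfrac{1+\epsilon_i}2\le m\le n\big),\qquad
\nu_i^2\ne-q^{-m}\quad\big(\tfrac{1+\delta_i}2\le m\le n\big).$$
\item For $\alpha=r_{i,\epsilon,n}$: $\ k_i^{2\epsilon}=-q^n$, and
$\kappa_0\kappa_1\nu_0\nu_1\ne q^{-m-1/2}$ for $0\le m<n$ and all choices of
signs with $\epsilon_i=-\epsilon$.
\item For $\alpha=r^\vee_{i,\delta,n}$: $\ u_i^{2\delta}=-q^n$, and
$\kappa_0\kappa_1\nu_0\nu_1\ne q^{-m-1/2}$ for $0\le m<n$ and all choices of
signs with $\delta_i=-\delta$.
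\end{itemize}

\subsection{The main theorem}

Following \cite{OS}, put
\begin{align*}
E_n(a;x)&=x^{-n}\prod_{m=0}^{n}(x-aq^m)\prod_{m=1}^n(x-a^{-1}q^{-m})&&(n\ge0),\\
E_{-n}(a;x)&=x^{-n}\prod_{m=0}^{n-1}(x-aq^m)\prod_{m=1}^n(x-a^{-1}q^{-m})&&(n\ge1).
\end{align*}

\begin{thm}\label{main}
Let $q$ be not a root of unity.
\begin{enumerate}
\item An irreducible representation of $H(\underline t;q)$ with dimension vector
$\alpha$ exists if and only if $\alpha$ is a strict real root and
$\underline t\in\Sigma_\alpha$.
\item When it exists, it is unique up to isomorphism and equals
$$V_\alpha=\begin{cases}
\PP^{\epsilon_0,\epsilon_1}/(E_n(\kappa_0\nu_0;X_0)),&\alpha=\rodd,\\
\PP^{-\epsilon,1}/(E_{-n}(-\epsilon k_0^{-\epsilon}u_0;X_0)),&\alpha=r_{0,\epsilon,n},\\
\PP^{1,-\epsilon}/(E_{-n}(-\epsilon k_1^{-\epsilon}u_1;X_1)),&\alpha=r_{1,\epsilon,n},\\
\bar\PP^{-\delta,1}/(E_{-n}(-\delta u_0^{-\delta}k_0;X_0)),&\alpha=r^\vee_{0,\delta,n},\\
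\bar\PP^{1,-\delta}/(E_{-n}(-\delta u_1^{-\delta}k_1;X_1)),&\alpha=r^\vee_{1,\delta,n}.
\end{cases}$$
\end{enumerate}
\end{thm}

The theorem follows from two statements, which are proved in
Sections~\ref{s:eigen} and~\ref{s:sub}.

\begin{lem}\label{eigen}
In every nonzero finite dimensional representation of $H$, either $T_0,T_1$ or
$T_0^\vee,T_1^\vee$ have a common eigenvector.
\end{lem}

\begin{prop}\label{max}
Fix $\kappa_0,\kappa_1$. A nonzero ideal of $R$ is a maximal submodule of $\PP$
if and only if it is generated by one of the following.
\begin{itemize}
\item[(A)] $E_n(\kappa_0\nu_0;X_0)$, where $n\ge0$ and $\nu_0,\nu_1$ satisfy
\begin{gather}
\kappa_0\kappa_1\nu_0\nu_1=q^{-n-1/2},\tag{A1}\\
\kappa_j^2\ne-q^{-m},\quad\nu_j^2\ne-q^{-m}\qquad(j=0,1,\ \ 1\le m\le n).\tag{A2}
\end{gather}
\item[(B)] $E_{-n}(\kappa_iu_i;X_i)$, where $n\ge1$, $i\in\{0,1\}$ and
\begin{gather}
\kappa_i^2=-q^{-n},\tag{B1}\\
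\kappa_0\kappa_1\nu_0\nu_1\ne q^{-m-1/2}\qquad
(\text{all }\nu_0,\nu_1,\ \ 0\le m<n).\tag{B2}
\end{gather}
\end{itemize}
In case {\rm(A)} the quotient has dimension $2n+1$, and the four operators
$T_j-\kappa_j$, $T_j^\vee-\nu_j$ have rank $n$ on it. In case {\rm(B)} it has
dimension $2n$, the operator $T_i-\kappa_i$ has rank $n-1$, and the other three
have rank $n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We first restate Proposition~\ref{max} in terms of roots. Let $A$ be one of the
four generators and $t$ its parameter. If $t^2=-1$, both signs give the same
root $\epsilon t^\epsilon$, and we agree to label it by $\epsilon=1$. Otherwise
$A$ is diagonalizable, and $\rk(A-t)+\rk(A+t^{-1})$ is the dimension of the
module.

Hence the quotient in (A) has dimension vector $\alpha=\rodd$. Conditions (A1)
and (A2), together with our agreement on signs (the case $m=0$), say exactly
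that $\underline t\in\Sigma_\alpha$.

The quotient in (B) has dimension vector $\alpha=r_{i,\epsilon,n}$ with
$\epsilon=-\epsilon_i$. Conditions (B1) and (B2) are those of $\Sigma_\alpha$,
except that (B2) involves only one value of $\epsilon_{1-i}$. This makes no
difference. Changing the three signs other than $\epsilon_i$ turns
$\Pi=\kappa_0\kappa_1\nu_0\nu_1$ into $-\kappa_i^2/\Pi=q^{-n}/\Pi$, and this map
preserves the set $\{q^{-m-1/2}:0\le m<n\}$.

The symmetry gives the corresponding statements for $\bar\PP$. So $V_\alpha$ is
irreducible with dimension vector $\alpha$ whenever
$\underline t\in\Sigma_\alpha$. Conversely, by Lemma~\ref{eigen} every finite
dimensional irreducible $V$ is a quotient of some $\PP$ or $\bar\PP$. So its
dimension vector $\alpha$ is a strict real root and
$\underline t\in\Sigma_\alpha$. This proves (1).

For (2) we may assume, by the symmetry, that $\alpha=\rodd$ or
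$\alpha=r_{i,\epsilon,n}$. Let $\PP$ be the polynomial representation in the
formula for $V_\alpha$, with eigenvalues $\kappa_0,\kappa_1$. The image of
$T_j-k_j$ lies in the kernel of $T_j+k_j^{-1}$. So the kernels of $T_0-\kappa_0$
and $T_1-\kappa_1$ on $V$ have dimensions at least $n+1$ and $n+1$ if
$\dim V=2n+1$, and at least $n+1$ and $n$, in some order, if $\dim V=2n$. They
therefore meet, and $V$ is a quotient of this $\PP$. Among the ideals in
Proposition~\ref{max}, only the one defining $V_\alpha$ gives the dimension
vector $\alpha$.
\end{proof}

\begin{rem}
Theorem~\ref{main} differs from the statement in the arXiv version of \cite{OS}
in the following points.
\begin{itemize}
\item Strictness means $a_j\le a_0$, and $n=0$ must be allowed in $\rodd$ to
account for the one-dimensional representations.
\item For $\rodd$ the inequalities are printed with $-q^m$ and $m\le n-1$. This
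imposes nothing when $n=1$ and all signs are positive. But if $k_0^2=-q^{-1}$,
the proper divisor $E_{-1}(k_0u_0;X_0)$ of $E_1(k_0u_0;X_0)$ generates a
submodule, so the quotient is reducible.
\item For the other roots we have specified the signs in the inequalities. We
have also corrected some interchanged letters and indices, such as $k_i$ for
$u_i$ in the equation for $r^\vee_{i,\delta,n}$.
\item The last four modules require $-\epsilon,-\delta$ in place of
$\epsilon,\delta$. For example, $\alpha=r_{0,1,1}$ forces $T_0=-k_0^{-1}\ne k_0$,
so $V_\alpha$ is not a quotient of $\PP^{1,1}$.
\item The polynomials $E_{\pm n}$ are evaluated at $X_0$ or $X_1$ rather than at
$z$, with no factor $q^{1/2}$ in the first argument. Already for $n=0$, the
element $z$ acts by $q^{1/2}\kappa_0\nu_0$ and not by $\kappa_0\nu_0$.
\end{itemize}
The corrected conditions agree with those of \cite[\S2]{H}, where $q$ stands for
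our $q^{1/2}$ and the generators are ours multiplied by $\sqrt{-1}$.
\end{rem}

\subsection{Common eigenvectors}\label{s:eigen}

\begin{proof}[Proof of Lemma~\ref{eigen}]
Let $A,B$ be two of the generators, and suppose that they have no common
eigenvector. Let $ABv=\lambda v$ with $v\ne0$. By the quadratic relations, the
span of $v$ and $Bv=\lambda A^{-1}v$ is stable under $A$ and $B$. It is
therefore a plane, and neither operator is scalar on it. So both have
determinant $-1$ there, and $\lambda^{-1}$ is also an eigenvalue of $AB$.

If the lemma fails, this applies both to $Y=T_1T_0$ and to
$T_0^\vee T_1^\vee=q^{-1/2}Y^{-1}$. The spectrum of $Y$ is then stable under
$\lambda\mapsto\lambda^{-1}$ and $\lambda\mapsto q^{-1}\lambda^{-1}$, hence
under multiplication by $q$. This is impossible for a nonempty finite subset of
$\CC^*$.
\end{proof}

\subsection{Submodules of the polynomial representation}\label{s:sub}

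For $0\ne E\in R$ let $\deg E=\dim R/(E)$. This is the number of zeros of $E$ in
$\CC^*$, counted with multiplicity. We write $E\sim E'$ if $(E)=(E')$. We have
$(X_i-b)(X_i-b^{-1})\sim\sigma_i-b-b^{-1}$. So $E$ lies in $S_i$ up to a unit
exactly when its zeros can be grouped in pairs $X_i=b^{\pm1}$.

\begin{lem}\label{factor}
A nonzero ideal $(E)$ is stable under $T_i$ if and only if $E=FG$ with
$F\in S_i$ and $G\mid W_i$.
\end{lem}

\begin{proof}
If $E=FG$, then $(T_i-\kappa_i)(ER)\subset FW_iR\subset ER$ by \eqref{action}.
Conversely, write $E=F\cdot(g+hX_i)$ with $F,g,h\in S_i$ and $g,h$ coprime. Put
$G=g+hX_i$, which is coprime to $h$. If $(E)$ is stable, then $E$ divides
$(T_i-\kappa_i)E=FhW_i$, and so $G\mid W_i$.
\end{proof}

Thus $(E)$ is a submodule if and only if
\begin{equation}\label{two}
E=F_0G_0=F_1G_1,\qquad F_i\in S_i,\quad G_i\mid W_i.
\end{equation}
Let $\gamma_i$ be the determinant of $X_i$ on $R/(E)$, that is, the product of
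the values of $X_i$ at the zeros of $E$. The zeros of $F_i$ contribute $1$, so
$$\gamma_i=1,\ \ \kappa_i\nu_i,\ \ -\kappa_i^2\qquad\text{for}\qquad
G_i\sim1,\ \ X_i-\kappa_i\nu_i,\ \ W_i$$
respectively. Since $\deg F_i$ is even and $X_0X_1=q^{-1/2}$, we get
\begin{equation}\label{det}
\deg G_0\equiv\deg G_1\equiv\deg E\pmod2,\qquad
\gamma_0\gamma_1=q^{-(\deg E)/2}.
\end{equation}
In particular, $G_0$ and $G_1$ determine $\deg E$.

\begin{lem}\label{rank}
Let $E$ be as in \eqref{two}, put $d=\deg E$, and suppose that $F_i$ is coprime
to $W_i/G_i$. Then on $R/(E)$
$$\rk(T_i-\kappa_i)=(d-\deg G_i)/2,\qquad\rk(T_i^\vee-\nu_i)=\lfloor d/2\rfloor.$$
Here $\nu_i$ is either root if $d$ is even, and is the root with
$G_i\sim X_i-\kappa_i\nu_i$ if $d$ is odd.
\end{lem}

\begin{proof}
Drop the index $i$ and replace $T^\vee$ by its conjugate $U$. By \eqref{action},
the two ranks are the codimensions in $S$ of the ideal $J=\{h\in S:E\mid hw\}$,
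for $w=W$ and $w=X-\kappa\nu$ respectively. If $G\mid w$, then $w/G$ is coprime
to $F$. So $J=FR\cap S=FS$, which has codimension $(d-\deg G)/2$. The only
remaining case is $G\sim W$, $w=X-\kappa\nu$. Then $E/w\sim F\cdot(X-b)$ with
$b=-\kappa/\nu$. So $J=F\cdot(\sigma-b-b^{-1})S$, which has codimension $d/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{max}]
Call a polynomial in (A) or (B) a \emph{candidate} if the equation (A1) or (B1)
holds, whether or not the inequalities do.

\emph{Step 1. A candidate $E$ has factorizations \eqref{two} with
$\deg G_0+\deg G_1=2$. The inequalities {\rm(A2)} or {\rm(B2)} imply that $F_j$
is coprime to $W_j/G_j$ for $j=0,1$.}

In case (A) put $a_j=\kappa_j\nu_j$, so that $X_0X_1=a_0a_1q^n$. Then
$X_0=a_0q^m$ means $X_1=a_1q^{n-m}$, and $X_0=(a_0q^m)^{-1}$ means
$X_1=(a_1q^{n+1-m})^{-1}$. Hence $E\sim E_n(a_j;X_j)$ for both $j$. So we can
take $G_j\sim X_j-a_j$, and the zeros of $F_j$ are $X_j=(a_jq^m)^{\pm1}$,
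$1\le m\le n$. The zero $X_j=-\kappa_j/\nu_j$ of $W_j/G_j$ is among them exactly
when $\nu_j^2$ or $\kappa_j^2$ equals $-q^{-m}$ for such an $m$.

In case (B) put $a=\kappa_iu_i$. In the coordinate $X_i$, the zeros of $E$ are
the pairs $(aq^m)^{\pm1}$, $1\le m<n$, together with $a$ and
$(aq^n)^{-1}=-\kappa_i/u_i$. In the coordinate $X_{1-i}$, they are the pairs
$(aq^{m+1/2})^{\pm1}$, $0\le m<n$. So we can take $G_i\sim W_i$ and
$G_{1-i}\sim1$. The same zeros can be listed as $X_i=\kappa_i\nu_iq^m$, with
$0\le m<n$ and both values of $\nu_i$. One of them is a zero
$X_{1-i}=\kappa_{1-i}\nu_{1-i}$ of $W_{1-i}$ exactly when (B2) fails.

\emph{Step 2. A candidate $E$ that satisfies the inequalities generates a
maximal submodule, and the ranks are as stated.}

The ranks are given by Lemma~\ref{rank}. Suppose that a divisor $E'$ of $E$
generates a submodule, and let $G_0',G_1'$ be its factors in \eqref{two}. Then
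$G_j'$ divides both $W_j$ and $F_jG_j$, so it divides $G_j$ by Step 1. Since
$\deg G_0'+\deg G_1'$ is even and at most $2$, either both $G_j'$ are units or
$G_j'\sim G_j$ for both $j$. By \eqref{det}, $\deg E'$ is $0$ or $\deg E$.

\emph{Step 3. There are no other nonzero maximal submodules.}

Let $(E)\ne0$ be maximal, with factorizations \eqref{two}, and put $V=R/(E)$. If
a candidate $E'$ has a common zero with $E$, then $(E,E')$ is a proper
submodule. Hence
\begin{equation}\label{div}
E\text{ divides every candidate with which it has a common zero.}
\end{equation}

The $G_j$ are not both units, since \eqref{det} would then give $\deg E=0$.
Suppose that $G_j\sim W_j$ for both $j$. By Lemma~\ref{rank}, both operators
$T_j-\kappa_j$ have rank $\frac12\dim V-1$, so their common kernel has dimension
at least $2$. A vector $v$ in this kernel defines a homomorphism $\PP\to V$,
$f\mapsto fv$. It kills $(E)$, so it induces an endomorphism of $V$ with
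$1\mapsto v$. By Schur's lemma $v$ is a multiple of $1$, a contradiction.

So $(\deg G_0,\deg G_1)$ is $(1,1)$, $(2,0)$ or $(0,2)$. Now \eqref{det} is the
equation (A1) with $\deg E=2n+1$, or the equation (B1) with $\deg E=2n$. The
corresponding candidate has the same degree as $E$ and vanishes at the zeros of
$G_0$ and $G_1$. By \eqref{div} it generates $(E)$.

Finally, if one of the inequalities fails, there is a candidate of smaller
degree that has a common zero with $E$, contrary to \eqref{div}:
\begin{itemize}
\item If $\kappa_j^2=-q^{-m}$ in (A2), take $E_{-m}(\kappa_ju_j;X_j)$. It has
degree $2m<2n+1$ and vanishes at $X_j=\kappa_j\nu_j$.
\item If $\nu_j^2=-q^{-m}$ in (A2), replace $\nu_j$ by the other root
$-\nu_j^{-1}=\nu_jq^m$. This gives a candidate of type (A) and degree
$2(n-m)+1$, which vanishes at $X_{1-j}=\kappa_{1-j}\nu_{1-j}$.
\item If $\kappa_0\kappa_1\nu_0\nu_1=q^{-m-1/2}$ in (B2), take
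$E_m(\kappa_0\nu_0;X_0)$. It has degree $2m+1<2n$ and vanishes at the zero
$X_i=\kappa_i\nu_i$ of $W_i$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{CBH}
\bibitem[C]{C} I. Cherednik, \emph{Double affine Hecke algebras}, London Math.
Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem[CO]{CO} I. Cherednik, V. Ostrik, \emph{From double Hecke algebra to
Fourier transform}, arXiv:math/0111130.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and
the existence of matrices in prescribed conjugacy class closures with product
equal to the identity}, Publ. Math. IH\'ES 100 (2004), 171--207.

\bibitem[CBH]{CBH} W. Crawley-Boevey, A. Hubery, \emph{The Deligne--Simpson
problem}, arXiv:2509.11998.

\bibitem[H]{H} H.-W. Huang, \emph{Finite-dimensional irreducible modules of the
universal DAHA of type $(C_1^\vee,C_1)$}, arXiv:2003.05577.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
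Cambridge University Press, 1990.

\bibitem[NS]{NS} M. Noumi, J. V. Stokman, \emph{Askey--Wilson polynomials: an
affine Hecke algebraic approach}, arXiv:math/0001033.

\bibitem[OS]{OS} A. Oblomkov, E. Stoica, \emph{Finite dimensional
representations of the double affine Hecke algebra of rank $1$}, J. Pure Appl.
Algebra 213 (2009), 766--771; arXiv:math/0409256.

\bibitem[Sa]{Sa} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and
duality}, Ann. of Math. (2) 150 (1999), 267--282.

\bibitem[Sh]{Sh} C. Shu, \emph{The tame Deligne--Simpson problem},
arXiv:2509.11841.
\end{thebibliography}
\end{document}
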